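\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{{\rm H}}
\newcommand{\Imt}{{\rm Im}\,\tau}

\begin{document}

\begin{center}
{\large\bf On Confinement with an Ultraviolet Fixed Point\\ from Smooth Type-IIB Vacua}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

\noindent
We construct confining vacua of type-IIB supergravity that are smooth, have no sources, preserve four-dimensional Poincar\'e invariance and ${\cal N}=1$ supersymmetry, and are asymptotic to $AdS_5\times Y$. Here $Y$ runs over an infinite family of Sasaki--Einstein manifolds, infinitely many of which are five-spheres. The D3-brane charge $N$ is carried by square-integrable three-form flux on a Calabi--Yau threefold. The quantized fluxes correspond to degree-$N$ holomorphic maps from a Riemann surface to the torus of modulus $\tau$, and they exist for every $\tau$ and all large $N$. We show, with no infrared cutoff, that the quark--antiquark potential is linear at large separation. The spin-two spectrum is discrete, and its gap is bounded below in terms of the string tension. The string coupling and the curvature can be made uniformly small.

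\section{Introduction}

Type-IIB supergravity on $AdS_5\times S^5$ describes ${\cal N}=4$ Yang--Mills theory at large $N$ and strong coupling \cite{malda}. Replacing the sphere by a Sasaki--Einstein manifold $Y$ gives ${\cal N}=1$ fixed points \cite{SE}. To describe a four-dimensional theory that flows from such a fixed point to a confining vacuum, one needs a geometry that keeps the asymptotic region and the Poincar\'e symmetry, but closes off in the interior.

An early proposal was to let the dilaton and the axion run. In this way Kehagias and Sfetsos \cite{KS}, and independently Liu and Tseytlin \cite{LT}, found a supersymmetric, asymptotically $AdS_5\times S^5$ solution with a linear quark--antiquark potential. That solution is Euclidean, and its dilaton diverges in the infrared (IR), so that a cutoff was imposed in \cite{KS}. Moreover its Einstein metric is exactly $AdS_5\times S^5$, and gapless modes remain \cite{LT}.

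Later constructions give up one or another of the requirements. The smooth backgrounds of \cite{witten,KlSt,MN} are not asymptotically $AdS_5$. In particular, the five-form flux of Klebanov and Strassler \cite{KlSt} grows without bound in the ultraviolet (UV). The $AdS_5$ solitons \cite{witten,AR} have only three-dimensional Poincar\'e invariance. The Polchinski--Strassler vacua \cite{PS} contain five-brane sources and are known approximately. The closest recent result is that of Aramini et al.\ \cite{Ar1,Ar2}, who obtain a UV fixed point and an area law by adding an O7-plane to the conifold. Their background has a smeared source and a curvature singularity at the tip, and its string-frame curvature grows in the far UV.

Here we show that all the requirements can be met together. To our knowledge no such solution was known. Let $p,q\ge2$ be integers with
\be
p<2q\ ,\qquad q<2p\ ,\qquad (p,q)\neq(2,2)\ ,
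\label{pq}
\ee
and let $Y$ be the Sasaki--Einstein link of the cone $uv=z^p+w^q$. For every value $\tau$ of the axion-dilaton and every integer $N\ge N_0(p,q,\tau)$ we obtain a solution with the following properties.
\begin{itemize}
\item[(i)] It is real, smooth and geodesically complete, with no sources and no horizon. It has quantized fluxes, $ISO(1,3)$ invariance and four supercharges. It is asymptotic to $AdS_5\times Y$ with $N$ units of five-form flux.
\item[(ii)] The quark--antiquark potential obeys $\sigma L-c\,(1+1/L)\le E_{q\bar q}(L)\le\sigma L$ at every separation $L$, with constants $\sigma,c>0$.
\item[(iii)] The spin-two spectrum is discrete, and its lowest mass obeys $m_1^2\ge 2\pi j^2\sigma/\sqrt\lambda$. Here $j\simeq3.054$ is the first positive zero of the derivative $J_2'$ of the Bessel function, and $\lambda$ is the fourth power of the string-frame $AdS_5$ radius in units of $\sqrt{\alpha'}$.
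\end{itemize}
For $(p,q)=(3,2)$ every $N\geq1$ occurs, and we list all the solutions of our ansatz. For every $(p,q)$ there are solutions whose string coupling and curvature are as small as we like throughout spacetime. The dilaton is constant, so we improve on the confining solution of \cite{KS} but do not obtain asymptotic freedom.

The mechanism is the resolution of branes by square-integrable harmonic forms, due to Cveti\v c, Gibbons, L\"u and Pope \cite{CLP,CGLP}. It gives smooth asymptotically $AdS_4$ solutions in eleven dimensions, but in their D3-brane examples the three-form is not square-integrable. We find threefolds on which it is, and we solve the flux quantization conditions on them. The Ricci-flat metrics come from the existence theorems of \cite{CS,CH} and are not known in closed form. None of our arguments needs their explicit form.

\section{A Ricci-flat transverse space}

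In the Einstein frame we take
\be
ds^2=h^{-1/2}dx_\alpha dx^\alpha+h^{1/2}g_{mn}dy^mdy^n\ ,\qquad
F_5=(1+*)*_6dh\ ,\qquad G=F-\tau H\ ,
\label{anz}
\ee
where $\tau=\chi+i/g_s$ is constant. The metric $g$, the function $h$ and the closed R--R and NS--NS three-forms $F,H$ live on a six-manifold $M$. It is known \cite{GP,GKP} that, with the appropriate orientation of $\R^{1,3}$, \eqn{anz} solves all the field equations and preserves four supercharges provided that $(M,g)$ is Calabi--Yau, $G$ is primitive of type $(2,1)$, and
\be
-\nabla^2h=\rho\ ,\qquad \rho=\frac{|G|^2}{2\,\Imt}\ ,\qquad |G|^2=\frac1{3!}G_{mnp}\bar G^{mnp}\ .
\label{poisson}
\ee
In the complex orientation $G\wedge\bar G=i|G|^2{\rm vol}$ and $F\wedge H=\rho\,{\rm vol}$, and \eqn{poisson} is the Bianchi identity $dF_5=H\wedge F$. Thus on a smooth $M$ with one end the five-form flux at infinity is
\be
N=\frac1{(4\pi^2\alpha')^2}\int_MF\wedge H\ .
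\label{N}
\ee
This relation follows from Stokes' theorem whether or not $\tau$ is constant. It shows that the axion and the dilaton alone can never close off the geometry smoothly. It also shows that a finite $N$ requires $G$ to be square-integrable.

We choose for $M$ the hypersurface
\be
M:\quad f\equiv uv-P(z,w)=0\ ,\qquad P=z^p+w^q+\hbox{terms of lower weight}\ ,
\label{M}
\ee
in $\C^4$, where the weights are
\be
[z]=\frac dp\ ,\qquad [w]=\frac dq\ ,\qquad [u]=[v]=\frac d2\ ,\qquad d=\frac{3pq}{p+q}\ .
\label{weights}
\ee
Non-zero coefficients of the two leading terms can be absorbed in $z$ and $w$. We assume that the curve $\Sigma=\{P=0\}\subset\C^2$ is smooth, so that $M$ is smooth too. The holomorphic volume form is $\Omega=du\wedge dz\wedge dw/u$.

Dropping the lower terms gives the cone $C$. Collins and Sz\'ekelyhidi \cite{CS} proved that for $p<2q$ and $q<2p$ it has a Ricci-flat K\"ahler metric $dr^2+r^2ds_Y^2$, for which $r\partial_r$ acts with the weights \eqn{weights}. The case $(3,2)$ is due to Li and Sun \cite{LS}. The link $Y$ is diffeomorphic to $S^5$ when $p$ and $q$ are coprime, and its volume is \cite{BH}
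\be
V=\frac{4\pi^3(p+q)^3}{27p^2q^2}\ .
\ee
For $p=q$ the dual fixed point is the $SU(N)^p$ quiver theory of \cite{GNS}.

Below, $O(r^a)$ means that the $k$-th derivative has norm at most a constant times $r^{a-k}$, for every $k$. We write $\delta$ for a small positive exponent, which may decrease from line to line, and $c,c_1,\dots$ for positive constants.

Let $D_s$ be the dilation of $\C^4$ with the weights \eqn{weights}. On compact sets $s^{-d}f\circ D_s$ differs from $uv-z^p-w^q$ by terms of order $s^{-\delta}$, with all derivatives. Hence, outside a compact set, $M$ is a graph over $C$ inside a dilation-invariant tubular neighbourhood. On the shell $r\sim s$, rescaled by $D_s^{-1}$, this graph has size $s^{-\delta}$. This identifies the ends of $M$ and $C$, and gives $\Omega-\Omega_C=O(r^{-\delta})$. The theorem of Conlon and Hein \cite[Theorem 2.4]{CH} states that, given such an identification and an exact K\"ahler form on $M$, there is a complete Ricci-flat K\"ahler metric with
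\be
g=dr^2+r^2ds_Y^2+O(r^{-\delta})\ .
\label{AC}
\ee
The flat K\"ahler form of $\C^4$ restricts to an exact one, so the theorem applies. We use this metric from now on.

Next we need the three-cycles. For a loop $\ell$ on $\Sigma$, choose a two-chain in $\C^2$ bounded by $\ell$, and let $S_\ell$ consist of the points of $M$ above this chain with $|u|=|v|$. The manifold $M$ has the homotopy type of a bouquet of three-spheres. The map $\ell\mapsto S_\ell$ is an isomorphism $\Hm_1(\Sigma,\Z)\to\Hm_3(M,\Z)$, and it preserves the intersection form up to an overall sign. These are the standard facts about adding two squares to a singularity \cite{AGV}; see \cite{CIV,HMPS} for their use in flux vacua. Integrating over the phase of $u$ gives
\be
\int_{S_\ell}\Omega=2\pi i\oint_\ell z\,dw\ .
\label{per}
\ee
The smooth compactification $\bar\Sigma$ has $\gcd(p,q)$ points at infinity. Its holomorphic differentials are
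\be
\eta_Q=\frac{Q(z,w)\,dz}{\partial_wP}\ ,\qquad [Q]<d-3\ ,
\label{eta}
\ee
where $[Q]$ is the highest weight in the polynomial $Q$. Its genus $\gamma$ is therefore the number of pairs of positive integers $(k,l)$ with $k/p+l/q<1$. This vanishes only for the conifold, $p=q=2$, which is why we excluded that case.

We now show that {\it the square-integrable harmonic $(2,1)$-forms on $M$ are primitive, and their periods on the cycles $S_\ell$ are exactly those of the holomorphic differentials of $\bar\Sigma$ on the loops $\ell$}.

On a complete K\"ahler manifold, $L^2$ harmonic forms are closed and co-closed, and their components of definite type and Lefschetz degree are again $L^2$ and harmonic. On $M$ there are no $L^2$ harmonic functions or one-forms, since by Bochner's argument they would be parallel and the volume is infinite. As $\Omega$ and the K\"ahler form are parallel, there are no components of type $(3,0)$ or $(0,3)$, and no non-primitive ones. Only primitive $(2,1)$-forms and their conjugates remain.

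On an asymptotically conical manifold, taking the de Rham class identifies the $L^2$ harmonic forms of middle degree with the image of compactly supported cohomology \cite{HHM}. This statement depends only on the quasi-isometry class of the metric. The image consists of the classes that vanish on the null cycles of the intersection form, which here come from the loops around the punctures of $\Sigma$. So the $L^2$ harmonic three-forms are identified with $\Hm^1(\bar\Sigma,\C)$, and those of type $(2,1)$ form a space of dimension $\gamma$.

To locate this space we differentiate $\Omega$ along the deformation $P\to P+\epsilon Q$, following Griffiths \cite{Gr}. Fix a Hermitian metric on $\C^4$ that is homogeneous under $D_s$ outside a compact set. Near $M$, let $X$ be the $(1,0)$ vector field orthogonal to the level sets of $f$ and normalized by $Xf=1$. Put $\Theta=dv\wedge du\wedge dz\wedge dw$, so that $df\wedge\Omega=\Theta$ along $M$. The flow of $QX+\overline{QX}$ carries $f$ into $f-\epsilon Q$ to first order in $\epsilon$, and changes $\Theta$ by $\epsilon\,d(Q\,\iota_X\Theta)$. The derivative of $\Omega$, pulled back by this flow, is therefore
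\be
\psi_Q=\iota_X\,d\big(Q\,\iota_X\Theta\big)\Big|_M\ .
\label{psi}
\ee
This form is closed, being a derivative of closed forms. By inspection it is of type $(3,0)+(2,1)$. At fixed $w$ the curve moves by $-\epsilon Q/\partial_zP$ in $z$, and $dw/\partial_zP=-dz/\partial_wP$ on $\Sigma$. Differentiating \eqn{per} then gives
\be
\int_{S_\ell}\psi_Q=2\pi i\oint_\ell\eta_Q\ .
\ee
Under $D_s$ the quantities $X$, $Q$ and $\Theta$ grow at most like $s^{-d}$, $s^{[Q]}$ and $s^{d+3}$. A three-form that scales like $s^a$ has norm of order $r^{a-3}$, so
\be
|\psi_Q|\le c\,r^{[Q]-d}\ .
\ee
Hence $\psi_Q$ is square-integrable when $[Q]<d-3$, which is the condition in \eqn{eta}.

Let $G_Q$ be the orthogonal projection of $\psi_Q/2\pi i$ on the $L^2$ harmonic forms. By the Kodaira decomposition the two differ by an $L^2$ limit of exact forms, so $G_Q$ has the periods of $\eta_Q$. Since $\psi_Q$ has no $(1,2)$ component, it is orthogonal to every harmonic $(1,2)$-form, and so $G_Q$ is of type $(2,1)$. The $G_Q$ span a space of dimension $\gamma$, which proves our claim.

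\section{A smooth supersymmetric solution}

Take $G=4\pi^2\alpha'G_Q$ with $Q\neq0$. We first show that it decays strictly faster than $r^{-3}$. Its class has compact support, so $G=d\beta$ on the end of $M$. Let $Y_r$ be the slice at radius $r$, and set
\be
I(r)=\int_{\hbox{\scriptsize outside }Y_r}|G|^2\ ,\qquad W(r)=\int_{Y_r}\beta\wedge\bar G\ .
\ee
Because $\bar G$ is exact on $Y_r$, we may compute $W(r)$ with any primitive of $G|_{Y_r}$. The co-exact primitive for the metric $ds_Y^2$ gives
\be
|W(r)|\le c_1\big\|G|_{Y_r}\big\|^2_{L^2(Y)}\le-c_2\,r\,I'(r)\ .
\ee
Since $I'$ is integrable, $W$ tends to zero along some sequence of radii. Stokes' theorem and $G\wedge\bar G=i|G|^2{\rm vol}$ then give $I(r)=|W(r)|\le-c_2\,rI'(r)$. Thus $I$ decays like a power of $r$. Interior elliptic estimates on shells of size $r$ now yield
\be
G=O(r^{-3-\delta})\ ,\qquad \rho=O(r^{-6-\delta})\ .
\label{decay}
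\ee

Flux quantization requires the periods of $F$ and $H$ to lie in $4\pi^2\alpha'\Z$. Equivalently, the periods of $\eta_Q$ must lie in $\Z+\tau\Z$. This says that integrating $\eta_Q$ defines a non-constant holomorphic map
\be
\varphi:\ \bar\Sigma\longrightarrow E_\tau=\C/(\Z+\tau\Z)\ .
\label{map}
\ee
Conversely, any such map gives a differential by pull-back, and two maps give the same one only if they differ by a translation. The boundary term $W$ vanishes at infinity, so \eqn{N} is the intersection product of the classes of $F$ and $H$. These classes correspond to the pull-backs of an integral basis of $\Hm^1(E_\tau)$. Since $N>0$, we get
\be
N=\deg\varphi\ .
\label{deg}
\ee
Therefore {\it the supersymmetric quantized fluxes on $M$ with finite charge $N$ correspond one-to-one to the holomorphic maps $\bar\Sigma\to E_\tau$ of degree $N$, up to translation}. A related elliptic factor is known to appear in the cohomology of compact flux vacua \cite{KNY}.

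To solve \eqn{poisson} we use the linear theory on asymptotically conical manifolds \cite[section 2.2]{CH}. For $0<\delta<1$, a smooth function that is $O(r^{-6-\delta})$ and has zero integral is the Laplacian of a unique function that is $O(r^{-4-\delta})$. Let $h_0$ be smooth and equal to $r^{-4}$ on the end. By \eqn{AC}, $\nabla^2h_0=O(r^{-6-\delta})$ and $\int\nabla^2h_0=-4V$. We apply the above statement to $\rho+R_0^4\nabla^2h_0$, choosing $R_0$ so that its integral vanishes. This gives a smooth solution with
\be
h=\frac{R_0^4}{r^4}+O(r^{-4-\delta})\ ,\qquad R_0^4=\frac1{4V}\int_M\rho=\frac{4\pi^4\alpha'^2N}{V}\ .
\label{h}
\ee
The function $h$ is superharmonic and tends to zero at infinity, so it is positive everywhere. It attains a finite maximum $h_*$ at some point $y_*$. With $\varrho=1+{\rm dist}(y,y_*)$, measured in the metric $g$, we have
\be
c_1\varrho^{-4}\le h\le c_2\varrho^{-4}\ .
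\label{twosided}
\ee

The ten-dimensional metric is thus smooth, and there is no horizon since $h$ is bounded. By \eqn{AC} and \eqn{h} it approaches $AdS_5\times Y$ of radius $R_0$, with all derivatives. The ten-dimensional norm of the three-form flux is $h^{-3/4}|G|=O(r^{-\delta})$. In particular the curvature and all field strengths are bounded. Along a geodesic with conserved momentum $k_\alpha$ and squared tangent vector $\kappa$ we have
\be
\dot x^\alpha=h^{1/2}k^\alpha\ ,\qquad |\dot y|_g^2=\kappa\,h^{-1/2}-k^2\le c\,\varrho^2\ .
\ee
No geodesic can therefore escape in finite affine parameter. This establishes (i), provided that maps \eqn{map} exist.

For $(p,q)=(3,2)$ they can be listed. After shifting and rescaling the coordinates,
\be
M:\quad uv=w^2-4z^3+g_2z+g_3\ ,\qquad \eta=\mu\,\frac{dz}{w}\ ,\quad \mu\ne0\ .
\ee
The curve is elliptic. The periods of $\eta$ must form a sublattice $\Lambda\subset\Z+\tau\Z$, and the degree of $\varphi$ is its index. The period lattice of $dz/w$ is $\Lambda/\mu$, so that
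\be
g_2=60\,\mu^4\sum_{0\ne\omega\in\Lambda}\omega^{-4}\ ,\qquad
g_3=140\,\mu^6\sum_{0\ne\omega\in\Lambda}\omega^{-6}\ .
\label{eis}
\ee
Conversely, for any such $\Lambda$ these formulae define a smooth curve and hence a solution. At fixed $\tau$, $\mu$ and $N\ge1$ there is thus exactly one solution for each sublattice of index $N$. Their number is the sum of the divisors of $N$.

The massive vacua of the ${\cal N}=1^*$ theory are labelled in the same way \cite{DW,PS}. The weights of $\mu,g_2,g_3$ are $3/5$, $12/5$ and $18/5$. This suggests reading $\mu$ as a relevant superpotential coupling and \eqn{eis} as two condensates, although we do not rely on this interpretation.

For general $(p,q)$ we construct the maps near a degenerate curve. We start from
\be
P_*=T_p(z)-T_q(w)\ ,
\ee
where $T_p$ and $T_q$ are Chebyshev polynomials. The curve $P_*=0$ is parametrized by $z=\cos\theta$, $w=\cos\theta'$ with $p\theta-q\theta'\in2\pi\Z$, so all its components are rational. Its singular points are the nodes
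\be
z=\cos\frac{k\pi}p\ ,\qquad w=\cos\frac{l\pi}q\ ,\qquad 0<k<p\ ,\quad 0<l<q\ ,\quad k+l\ \hbox{even}\ .
\ee
Consider the products $U_{k'-1}(z)U_{l'-1}(w)$ of Chebyshev polynomials of the second kind, with $0<k'<p$ and $0<l'<q$. They interpolate arbitrary values on the whole grid of points $(k,l)$. At the nodes, the products labelled $(k',l')$ and $(p-k',q-l')$ are equal. Those with $k'/p+l'/q\le1$ therefore suffice to interpolate at the nodes, and they have weight less than $d$. When $\epsilon Q$ is added to $P_*$, the critical value near a node changes to first order by $\epsilon$ times the value of $Q$ there. Hence these critical values are independent parameters within the family \eqn{M}, and each node can be smoothed separately.

The compactified curve is connected and has arithmetic genus $\gamma$, being a limit of the curves $\bar\Sigma$. We slightly smooth the nodes belonging to a spanning tree of its dual graph, and keep the others. This leaves an irreducible rational curve with $\gamma$ nodes. Let $t_1,\dots,t_\gamma$ be the critical values that smooth them. We take the vanishing cycles as $A$-cycles, and let $\eta$ be the holomorphic differential whose $A$-periods all equal one. By the standard degeneration formula for the period matrix \cite{Fay}, its $B$-periods are
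\be
\oint_{B_k}\eta=\frac{\log t_k}{2\pi i}+b_k(t)\ ,
\ee
with $b_k$ holomorphic near $t=0$. They equal $K_k\tau$ modulo integers if
\be
t_k\,e^{2\pi ib_k(t)}=e^{2\pi iK_k\tau}\ ,\qquad k=1,\dots,\gamma\ .
\label{tk}
\ee
The left-hand side defines an invertible map near $t=0$. So there is a $K_0$ such that \eqn{tk} has a solution for all integers $K_k\ge K_0$. No $t_k$ vanishes, and the curve is smooth. All periods of $\eta$ lie in $\Z+\tau\Z$, and the Riemann bilinear relation gives
\be
N=\frac{i}{2\,\Imt}\int_{\bar\Sigma}\eta\wedge\bar\eta=\sum_{k=1}^\gamma K_k\ .
\ee
Every $N\ge N_0=\gamma K_0$ is obtained in this way. The exponentially small $t_k$ in \eqn{tk} are the analogue of the conifold hierarchy of \cite{GKP}.

\section{The quark--antiquark potential and the mass gap}

We first describe what runs in these backgrounds. Define an energy variable $U$ by $h=R_0^4/U^4$, so that $U\simeq r$ in the UV and $U\ge R_0h_*^{-1/4}$. The five-form flux through a surface of constant $U$ is
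\be
N(U)=\frac1{(4\pi^2\alpha')^2}\int_{h>R_0^4/U^4}\rho\ .
\ee
It increases monotonically from zero, and by \eqn{decay} it differs from $N$ by at most $c\,U^{-\delta}$. The effective 't Hooft coupling $4\pi g_sN(U)$ thus approaches a finite UV value at least as fast as a power.

The potential is computed from a static fundamental string \cite{Wil}. The string-frame metric is $g_s^{1/2}$ times \eqn{anz}, and the $B$-field does not contribute because it has no time component. A string along a curve $(\vec x,y)$ has energy
\be
{\cal E}={\cal T}\int\sqrt{h^{-1}|d\vec x|^2+|dy|_g^2}\ ,\qquad {\cal T}=\frac{g_s^{1/2}}{2\pi\alpha'}\ .
\ee
We place both ends at a distant point $y_0\in M$, a distance $L$ apart in $\R^3$. We define $E_{q\bar q}$ as the infimum of ${\cal E}$ minus the quark masses $2{\cal T}\,{\rm dist}(y_0,y_*)$. The usual criterion for a linear potential \cite{KSS} assumes motion in a single radial variable. Since $h$ depends on the angles as well, we estimate the energy of an arbitrary curve.

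A string that descends to $y_*$, runs along $\R^3$ and returns shows that
\be
E_{q\bar q}\le\sigma L\ ,\qquad \sigma=\frac{g_s^{1/2}}{2\pi\alpha'\,h_*^{1/2}}\ .
\label{sigma}
\ee
For the lower bound, take any curve. Let $h_1$ be the largest value of $h$ on it, attained at a point where $\varrho=\varrho_1$. By the Cauchy--Schwarz inequality,
\be
\sqrt{h^{-1}|d\vec x|^2+|dy|^2}\ \ge\ \frac{|d\vec x|}{h_1^{1/2}}+\sqrt{1-\frac h{h_1}}\;|dy|\ \ge\ \frac{|d\vec x|}{h_1^{1/2}}+\Big(1-\frac h{h_1}\Big)|d\varrho|\ .
\ee
The last term is non-negative, and \eqn{twosided} gives $h/h_1\le(c_2/c_1)(\varrho_1/\varrho)^4$. On each of the two arcs that join this point to the ends, the last term therefore integrates to at least
\be
\varrho(y_0)-\varrho_1-\frac{c_2}{3c_1}\,\varrho_1\ .
\ee
If $\varrho_1>\varrho(y_0)$ this holds trivially. After subtracting the quark masses, the energy of the curve is at least
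\be
\sigma L+{\cal T}\Big[L\big(h_1^{-1/2}-h_*^{-1/2}\big)-c_3\varrho_1\Big]\ .
\ee
If $h_1\ge h_*/4$, then $\varrho_1$ is bounded by \eqn{twosided}, and the square bracket is bounded below by a constant. Otherwise $h_1^{-1/2}-h_*^{-1/2}\ge\frac12h_1^{-1/2}\ge c_4\varrho_1^2$, and the bracket is at least $-c_3^2/(4c_4L)$. Altogether,
\be
\sigma L-c\Big(1+\frac1L\Big)\ \le\ E_{q\bar q}(L)\ \le\ \sigma L\ ,
\label{pot}
\ee
with $c$ independent of $L$ and of $y_0$. This is (ii). The rectangular Wilson loop obeys the area law with tension $\sigma$, and there is no maximal length beyond which the result fails.

We turn to the mass gap. The massless wave equation in the Einstein metric, which was the test considered in \cite{KS}, also governs the four-dimensional spin-two modes \cite{BE}. For a mode of mass $m$ it reads
\be
-\nabla^2\Psi=m^2h\,\Psi\ .
\label{wave}
\ee
The normalizable spectrum is that of the quadratic form $\int|\nabla\Psi|^2$ with respect to the norm $\int h\Psi^2$, on the closure of the compactly supported functions.

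Our main tool is Brendle's isoperimetric inequality for complete manifolds of non-negative Ricci curvature \cite[Corollary 1.3]{Br}. For $M$ it says that a compact domain of volume $Vs^6/6$ has boundary area at least $Vs^5$. It implies the Sobolev inequality $\|\Psi\|_{L^3}^2\le c\int|\nabla\Psi|^2$. H\"older's inequality then gives
\be
\int_{r>s}h\Psi^2\le\|h\|_{L^3(r>s)}\|\Psi\|^2_{L^3}\le\frac c{s^2}\int_M|\nabla\Psi|^2\ .
\ee
Together with Rellich's theorem on the region $r\le s$, this shows that the functions of bounded energy form a precompact set in the norm $\int h\Psi^2$. The spectrum of \eqn{wave} is therefore discrete.

To bound the lowest mass we use Talenti's symmetrization argument \cite{Tal}. For other isoperimetric bounds on spin-two masses see \cite{DDMT}. Write the volume of $\{h>t\}$ as $Vs(t)^6/6$. By \eqn{poisson} and \eqn{h}, the integral of $|\nabla h|$ over $\{h=t\}$ is at most $4VR_0^4$. For almost every $t\in(0,h_*)$, the isoperimetric inequality, the Cauchy--Schwarz inequality and the coarea formula give
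\be
(Vs^5)^2\le\int_{h=t}|\nabla h|\int_{h=t}\frac1{|\nabla h|}\le4VR_0^4\,\Big(-Vs^5\frac{ds}{dt}\Big)\ .
\ee
Thus the increasing function $s^{-4}$ has derivative at least $R_0^{-4}$, so $s^{-4}\ge t/R_0^4$. In other words, the decreasing rearrangement of $h$, as a function of $s$, is at most
\be
\hat h(s)=\min\Big(h_*,\frac{R_0^4}{s^4}\Big)\ .
\ee
This is the warp factor of a spherical shell of D3-branes \cite{shell}. Replacing $|\Psi|$ by its rearrangement $\hat\Psi(s)$ does not increase $\int|\nabla\Psi|^2$, by the P\'olya--Szeg\H o inequality, which holds on $M$ as a consequence of the isoperimetric inequality \cite{BK}. The Hardy--Littlewood inequality gives $\int h\Psi^2\le V\int\hat h\,\hat\Psi^2s^5ds$. Hence
\be
m_1^2\ \ge\ \inf_{\hat\Psi}\ \frac{\int\hat\Psi'^2\,s^5ds}{\int\hat h\,\hat\Psi^2\,s^5ds}\ .
\label{ray}
\ee

Let $s_0=R_0h_*^{-1/4}$, let $j$ be the first positive zero of $J_2'$, and set
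\be
\Psi_0(s)=\frac1{s^2}\,J_2\Big(j\min\Big(\frac s{s_0},\frac{s_0}s\Big)\Big)\ .
\ee
This function is positive, and it is continuously differentiable at $s_0$ because $J_2'(j)=0$. By Bessel's equation, on both sides of $s_0$ it solves
\be
-s^{-5}(s^5\Psi_0')'=m_0^2\,\hat h\,\Psi_0\ ,\qquad m_0^2=\frac{j^2}{R_0^2\,h_*^{1/2}}\ .
\ee
Writing $\hat\Psi=\Psi_0\,\xi$ and integrating by parts, we find
\be
\int\big(\hat\Psi'^2-m_0^2\,\hat h\,\hat\Psi^2\big)s^5ds=\int\Psi_0^2\,\xi'^2s^5ds\ge0\ .
\ee
So the right-hand side of \eqn{ray} is at least $m_0^2$. Eliminating $h_*$ by means of \eqn{sigma}, we obtain
\be
m_1^2\ \ge\ j^2\,\frac{2\pi\sigma}{\sqrt\lambda}\ ,\qquad \lambda=\frac{g_sR_0^4}{\alpha'^2}=\frac{4\pi^4g_sN}{V}\ ,
\ee
which is (iii). The constant does not depend on $p$, $q$ or the choice of flux.

It remains to check that supergravity can be trusted. Take any of our solutions and two positive integers $a,b$, and make the replacement
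\be
F\to aF\ ,\qquad H\to bH\ ,\qquad \tau\to\frac ab\,\tau
\ee
on the same Calabi--Yau manifold. Then $G\to aG$, so we again have a solution with quantized fluxes. It has $N\to abN$, $h\to ab\,h$ and $g_s\to(b/a)g_s$. After a rescaling of the $x^\alpha$, the whole string-frame metric is multiplied by $b$. The curvature in string units is therefore divided by $b$. So are the squared norms of $H$, $g_s(F-\chi H)$ and $g_sF_5$. All these quantities were bounded on the whole spacetime. For $1\ll b\ll a$ they are uniformly small, and so is $g_s$.

In this regime the string is also protected against breaking on a wrapped D3-brane. The net number of fundamental strings ending on such a brane equals the flux of $F$ through its three-cycle \cite{baryon}, which is now a multiple of $a$. The string charge is thus conserved modulo $a$, and a single quark is not screened.

Finally, we state the limits of these results. The gap has been proved for the modes governed by \eqn{wave}. We have not analysed the other fluctuations. In particular, the reduction of the four-form potential on the $L^2$ harmonic forms may leave massless abelian vector multiplets. The metric on $Y$ is not the round one, and for coprime $p,q$ we know of no Lagrangian for the fixed point. The dilaton does not run, so a smooth confining solution that is also asymptotically free remains to be found.

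\end{document}
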